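\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\hocolim}{hocolim}
\def\bfk{{\Bbbk}}
\def\frm{{\mathfrak m}}
\def\frn{{\mathfrak n}}
\def\hot{\mathbin{\widehat\otimes}}
\def\ot{\otimes}
\def\BV{{\rm BV}}
\def\IBL{{\rm IBL}}
\def\Aff{{\tt Aff}}
\def\ttBV{{\tt BV}_\infty}
\def\ttIBL{{\tt IBL}_\infty}
\def\id{{\it id}}
\def\cD{{\mathcal D}}
\def\sfL{{\sf L}}
\def\ov{\overline}

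\title[A converse to representability for the QME]{A converse to the representability theorem for the quantum master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markl and Voronov represented solutions of the quantum master equation $\Delta e^{S/\hbar}=0$ by morphisms and described their transfer. We determine which deformation problems come from this equation. A formal dg manifold does so if and only if it has a model carrying an invariant, flat, torsion-free connection with a unit and a simple pole at $\hbar=0$. Such manifolds have the same homotopy theory as $\BV_\infty$-algebras and as $\IBL_\infty$-algebras. No degeneration, smoothness or finiteness is assumed. Examples show that neither flatness nor the bound on the pole can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A commutative $\BV_\infty$-algebra \cite{kravchenko} is a graded commutative algebra $A$ with a square-zero operator $\Delta=\Delta_1+\hbar\Delta_2+\cdots$ in which $\Delta_k$ has order at most $k$. When $A$ is a symmetric algebra one speaks of an $\IBL_\infty$-algebra, a structure familiar from String Topology and Symplectic Field Theory \cite{cl,cfl}. Each $\BV_\infty$-algebra poses a deformation problem, that of solving the quantum master equation (QME)
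\begin{equation}\label{QME}
\Delta e^{S/\hbar}=0
\end{equation}
for $S$ regular at $\hbar=0$.

Markl and Voronov \cite{mv} proved two main results about this problem. Their representability theorem \cite[Theorem~39, Corollary~41]{mv} identifies solutions with morphisms from the ground field in the category of MV-algebras. Their transfer theorem \cite[Theorem~44]{mv} computes the push-forward of a primitive solution along an MV-morphism. Now MV-algebras form a category equivalent to that of pointed complexes \cite[Corollary~29]{mv}, so the representing object forgets the product of $A$, and the regular solutions appear only as a subset of its points. Voronov \cite{voronov} later represented the functor of regular solutions itself. Park \cite{park} and Bandiera \cite{bandiera} defined morphisms of arbitrary $\BV_\infty$-algebras and pushed regular solutions along them. All these results lead from an algebra to a deformation problem. The opposite direction appears in \cite{voronov} as an informal metatheorem, to the effect that reasonable quantum deformation problems should come from $\BV_\infty$-algebras.

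In this paper we prove an exact converse. The solutions of \eqref{QME} are the points of a formal dg manifold $X_A$. Declaring $e^{S/\hbar}$ to be a flat coordinate gives $X_A$ a flat torsion-free connection with a simple pole at $\hbar=0$. We call a formal dg manifold with such a connection and a unit vector field \emph{$\hbar$-affine}. Our main results are the following.
\begin{itemize}
\item Every $\hbar$-affine dg manifold receives a connection-preserving weak equivalence from $X_A$ for some $\IBL_\infty$-algebra $A$ (Theorem~\ref{realization}).
\item The functor $A\mapsto X_A$ identifies the homotopy theories of $\IBL_\infty$-algebras, $\BV_\infty$-algebras and $\hbar$-affine dg manifolds, including all mapping spaces (Theorem~\ref{main}).
\item A connection-preserving map from $X_{S(U)}$ to any $\hbar$-affine manifold may be prescribed freely on primitive elements, and a recursion gives it on all others (Theorem~\ref{transfer}). This turns the transfer theorem of \cite{mv} into a universal property.
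\end{itemize}
Thus the representing object, taken with its connection, is a complete homotopy invariant, and we know which objects occur (Corollary~\ref{recognition}). The criterion becomes false if a double pole is allowed, or if flatness is omitted (Examples~\ref{double} and~\ref{nonflat}).

The connection is well known in the unobstructed case. When the $\hbar$-adic spectral sequence degenerates, the moduli space is smooth and carries a semi-infinite variation of Hodge structure \cite{barannikov}; see also \cite{park}, and \cite{wen} for its invariance under weak equivalences. The closest earlier converse belongs to the same case. It is the identification of hypercommutative algebras with BV-algebras whose operator is homotopically trivialized, due to Drummond-Cole and Vallette \cite{dv} and Khoroshkin, Markarian and Shadrin \cite{kms}. Without a trivialization, \cite{dv,dsv2} describe a homotopy BV-algebra in terms of a homotopy hypercommutative structure and a homotopy circle action; compare Merkulov's $F_\infty$-manifolds \cite{merkulov} for Gerstenhaber algebras. Here the moduli space may be obstructed, and the only datum added to it is one strictly flat connection with a unit. Two ideas are borrowed from Givental's formalism. The view of $\BV_\infty$-operators as infinitesimal symmetries is due to Dotsenko, Shadrin and Vallette \cite{dsv}, and the proof of Theorem~\ref{transfer} is modelled on the $D$-module argument of Coates and Givental \cite{cg,givental}.

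\medskip\noindent{\bf Conventions.}
We fix a field $\bfk$ of characteristic zero, a complete local Noetherian $\bfk$-algebra $(R,\frm)$ with residue field $\bfk$, and a non-zero-divisor $\hbar\in\frm$. The main case is $R=\bfk[[\hbar]]$. As in \cite{mv}, $R$ sits in degree zero. Algebras are $\mathbb Z$-graded, commutative and unital.

A \emph{module} is a graded $R$-module $M$ isomorphic to a degreewise completed tensor product $V_R:=V\hot R$, for some graded vector space $V$. Modules are flat, so $M\subset M[\hbar^{-1}]$. We put $\ov M:=M/\frm M$. A linear map of modules that is bijective modulo $\frm$ is bijective. One that is surjective modulo $\frm$ is split surjective, and its kernel is a module.

A \emph{function} on $M$ with values in a module $N$ is a formal sum $f(x)=\sum_{n\ge0}\frac1{n!}f_n(x,\dots,x)$, where the $f_n:M^{\times n}\to N$ are graded symmetric $R$-multilinear maps of one and the same degree. For a \emph{meromorphic} function, each $f_n$ may be divided by a power of $\hbar$ depending on $n$; ordinary functions are then called \emph{regular}. A \emph{formal map} is a function $\varphi$ of degree zero with $\varphi_0=0$. A \emph{vector field along} $\varphi:M\to M'$ is an $M'$-valued function $v$ on $M$. We write
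\[
Df(\varphi;v):=\sum_{n\ge0}\frac1{n!}f_{n+1}(v,\varphi,\dots,\varphi),\qquad \partial_vf:=Df(\id;v).
\]
Identities are written for arguments $a,b,c$ of degree zero, with coefficients in an auxiliary graded algebra, which fixes all Koszul signs. For a vector field $v$ and an odd vector field $P$ on $M$ one has
\begin{equation}\label{rules}
\partial_v\big(f(\varphi)\big)=Df(\varphi;\partial_v\varphi),\qquad \partial_P\partial_Pf=\partial_{\partial_PP}f.
\end{equation}

A \emph{dg manifold} is a module $M$ with a degree one vector field $Q$ such that $Q_0=0$ and $\partial_QQ=0$, that is, an $\mathrm L_\infty$-algebra $M[-1]$ over $R$. A morphism is a formal map with $Q'(\varphi)=\partial_Q\varphi$. It is a \emph{weak equivalence} if $\varphi_1$ is a quasi-isomorphism modulo $\frm$. In that case $\varphi_1$ itself is a quasi-isomorphism, by completeness. For a finite-dimensional local dg algebra $T=\bfk\oplus\frn$, the $T$-points of $X=(M,Q)$ form the set
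\[
\Sol_X(T):=\big\{x\in(M\ot\frn)^0\ \big|\ d_Tx+Q(x)=0\big\}.
\]

\section{$\hbar$-affine manifolds}

\begin{definition}\label{def}
An \emph{$\hbar$-affine manifold} is a triple $X=(M,C,e)$, where $M$ is a module, $C$ is a regular degree zero function on $M$ with values in symmetric bilinear maps $M\times M\to M$, and $e$ is a regular degree zero vector field. We require that, for constant vector fields $a,b,c$,
\begin{gather}
\hbar\,\partial_aC(b,c)+C\big(a,C(b,c)\big)\ \text{ be symmetric in $a$ and $b$},\label{flat}\\
\hbar\,\partial_ae+C(a,e)=a.\label{unit}
\end{gather}
A formal map $\varphi:X\to X'$ is \emph{affine} if
\begin{equation}\label{affine}
\partial_{C(a,b)}\varphi=\hbar\,\partial_a\partial_b\varphi+C'(\varphi)(\partial_a\varphi,\partial_b\varphi),\qquad \partial_e\varphi=e'(\varphi).
\end{equation}
\end{definition}

In terms of the torsion-free connection $\nabla_vw:=\partial_vw+\hbar^{-1}C(v,w)$, condition \eqref{flat} is flatness, \eqref{unit} reads $\hbar\nabla e=\id$, and \eqref{affine} says that $\varphi$ preserves $\nabla$ and $e$. The structure can be transported along any invertible formal map, since \eqref{affine} can then be solved for $C'$ without dividing by~$\hbar$.

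Reducing these equations modulo $\frm$ at the origin, we see that $C(0)$ makes $\ov M$ a commutative associative algebra with unit $e(0)$, and that an affine map induces an algebra morphism $\ov M\to\ov{M'}$. We call these the \emph{residues} of $X$ and of the map.

\begin{lemma}\label{J}
On an $\hbar$-affine manifold there is a unique meromorphic $M$-valued function $J(x)=e(0)+x/\hbar+O(x^2)$ such that
\begin{equation}\label{Jeq}
\hbar\,\partial_a\partial_bJ=\partial_{C(a,b)}J.
\end{equation}
It satisfies $\hbar\,\partial_eJ=J$. A meromorphic formal map $\varphi:X\to X'$ satisfies \eqref{affine} if and only if $J'(\varphi)=F\circ J$ for a linear map $F$, necessarily equal to $\varphi_1$.
\end{lemma}

\begin{proof}
A solution of \eqref{Jeq} is determined by its constant and linear terms. For existence, we look for an operator-valued function $G$ with $G(0)=\hbar^{-1}\id$ for which $\omega(a,b):=\hbar\,\partial_aG(b)-G(C(a,b))$ vanishes. By \eqref{flat}, for any $G$,
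\[
\hbar\,\partial_a\omega(b,c)-\hbar\,\partial_b\omega(a,c)=\omega\big(b,C(a,c)\big)-\omega\big(a,C(b,c)\big).
\]
So if $\omega$ vanishes in polynomial degrees less than $n$, its part of degree $n$ is a closed one-form in the first argument. This form is exact, by contraction with the Euler field, and is removed by changing $G$ in degree $n+1$. Once $\omega=0$, the symmetry of $C$ shows that $G$ is a closed one-form, and we take for $J$ its primitive. By \eqref{unit} and \eqref{Jeq}, $\partial_a(\hbar\,\partial_eJ)=\partial_aJ$. The functions $\hbar\,\partial_eJ$ and $J$ agree at the origin, so they are equal.

Put $H:=J'(\varphi)$. The chain rule gives
\begin{align*}
\hbar\,\partial_a\partial_bH-\partial_{C(a,b)}H&=DJ'\big(\varphi;\ \hbar\,\partial_a\partial_b\varphi+C'(\varphi)(\partial_a\varphi,\partial_b\varphi)-\partial_{C(a,b)}\varphi\big),\\
\hbar\,\partial_eH-H&=\hbar\,DJ'\big(\varphi;\ \partial_e\varphi-e'(\varphi)\big),
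\end{align*}
and $DJ'(\varphi;-)$ is invertible on meromorphic fields. Hence the first equation in \eqref{affine} holds exactly when $H$ solves \eqref{Jeq}, that is, when $H=e'(0)+\varphi_1(J-e(0))$. In that case $\hbar\,\partial_eH-H=\varphi_1e(0)-e'(0)$, so the second equation holds exactly when $H=\varphi_1\circ J$.
\end{proof}

In particular, composites and inverses of affine maps are affine.

For a graded algebra $B$, the $B$-multilinear extensions of $C$ and $e$ make the module $M\hot B$ an $\hbar$-affine manifold $X\ot B$. Let $v$ be a vector field along an affine map $\varphi:X\to X'$, with $v_0=0$. We call $v$ \emph{affine} if $\varphi+\varepsilon v:X\to X'\ot\bfk[\varepsilon]$ is affine, where $\varepsilon^2=0$ and $|\varepsilon|=-|v|$. By Lemma~\ref{J} this amounts to the linear condition
\begin{equation}\label{afffield}
DJ'(\varphi;v)=v_1\circ J.
\end{equation}
Let $P$ and $P'$ be odd affine vector fields on $X$ and $X'$, i.e.\ along the identity maps. It follows from \eqref{rules} and \eqref{afffield} that
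\begin{equation}\label{closure}
\partial_PP,\qquad P'(\varphi),\qquad\partial_P\varphi
\end{equation}
are affine, with linear parts $P_1^2$, $P'_1\varphi_1$ and $\varphi_1P_1$. For instance, $\partial_{\partial_PP}J=\partial_P(P_1J)=P_1^2J$.

\begin{definition}
An \emph{$\hbar$-affine dg manifold} is an $\hbar$-affine manifold with a dg manifold structure whose vector field $Q$ is affine. Together with the affine morphisms of dg manifolds, these form a category $\Aff$.
\end{definition}

The residue of an object of $\Aff$ is a dg algebra, with differential $Q_1$ modulo $\frm$. If $B$ is a dg algebra, then $X\ot B$ with the field $Q+d_B$ is again in $\Aff$.

\begin{example}\label{XA}
Let $A$ be an algebra. The module $A_R$ with $C(a,b):=ab$ and $e:=1$ is an $\hbar$-affine manifold $X_A$, for which $J(S)=e^{S/\hbar}$.

Let $\Delta$ be an $R$-linear operator of degree one on $A_R$ with $\Delta(1)=0$, and let $\Phi^\Delta_n(a_1,\dots,a_n):=[\dots[\Delta,L_{a_1}],\dots,L_{a_n}](1)$, where $L_a$ is multiplication by $a$. The unique meromorphic field with $\partial_QJ=\Delta J$ is
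\[
Q(S)=\hbar\,e^{-S/\hbar}\Delta e^{S/\hbar}=\sum_{n\ge1}\frac{\hbar^{1-n}}{n!}\,\Phi^\Delta_n(S,\dots,S),
\]
see \cite{bl} or \cite[Theorem~38]{mv}. We call $(A,\Delta)$ a \emph{$\BV_\infty$-algebra} if $\Delta^2=0$ and each $\Phi^\Delta_n$ is divisible by $\hbar^{n-1}$. For $R=\bfk[[\hbar]]$ this is the usual notion. Since $\partial_{\partial_QQ}J=\Delta^2J$, the $\BV_\infty$-structures on $A$ are exactly the ways of making $X_A$ an object of $\Aff$; cf.\ \cite[Theorem~1]{dsv}. Moreover,
\[
\Sol_{X_A}(T)=\big\{S\in(A_R\ot\frn)^0\ \big|\ (\Delta+d_T)e^{S/\hbar}=0\big\},
\]
so $X_A$ represents the regular solutions of the QME. Following \cite{mv}, an \emph{$\IBL_\infty$-algebra} is a $\BV_\infty$-algebra with $A=S(U)$.
\end{example}

The morphisms between these objects are the expected ones.

\begin{proposition}\label{full}
Let $A$ and $B$ be $\BV_\infty$-algebras. For an $R$-linear chain map $F:A_R\to B_R$ with $F(1)=1$, put $F_!(S):=\hbar\log F(e^{S/\hbar})$. The following are equivalent:
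\begin{itemize}
\item[(i)] $F_!$ is regular;
\item[(ii)] $F_!$ takes $\Sol_{X_A}(T)$ into $\Sol_{X_B}(T)$ for every $T$.
\end{itemize}
The assignment $F\mapsto F_!$ is a bijection from the set of such $F$ onto $\Aff(X_A,X_B)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{J}, the affine maps $X_A\to X_B$ are the regular maps of the form $F_!$ with $F(1)=1$. The field $Q_B(F_!)-\partial_{Q_A}F_!$ is affine, so it vanishes exactly when its linear part $\Delta_BF-F\Delta_A$ does. This proves the last assertion and shows that (i) implies (ii).

Assume (ii). Consider the symmetric coalgebra over $\bfk$ on $A_R$, with the codifferential defined by $Q_A$. Any element $a_1\odot\dots\odot a_n$ lies in a finite-dimensional dg subcoalgebra $E$. The projection $E\to A_R$ is a point $S\in\Sol_{X_A}(E^*)$, and the value of $F_!(S)$ on that element is $(F_!)_n(a_1,\dots,a_n)$. By (ii) it lies in $B_R$.
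\end{proof}

Condition (i) is the cumulant condition that defines $\BV_\infty$-morphisms in \cite{park,bandiera}. If $A$ and $B$ are made MV-algebras as in \cite{mv}, then $F=\exp(f)$ for an MV-morphism $f$ with $f(1)=0$, and $F_!(S)=\hbar f_!(S/\hbar)$ is the push-forward defined there. We consider only such unital morphisms, which preserve the trivial solution. We thus have full subcategories
\begin{equation}\label{inclusions}
\ttIBL\subset\ttBV\subset\Aff.
\end{equation}

\begin{example}\label{hypersurface}
Let $R=\bfk[[\hbar]]$, let $s\ge1$, and let $f\in\bfk[[x_1,\dots,x_n]]$ have no constant or linear term. Take the free module with basis $\partial_t,\partial_{x_1},\dots,\partial_{x_n},\partial_y$ in degree zero and $\partial_z$ in degree one. Put $e:=\partial_t$ and
\[
Q:=\big(\hbar^sy+f(x)\big)\partial_z,\qquad C(\partial_t,a):=a,\qquad C(\partial_{x_i},\partial_{x_j}):=\hbar^{1-s}\frac{\partial^2f}{\partial x_i\partial x_j}\,\partial_y,
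\]
all other values of $C$ on basis vectors being zero. The function
\[
J=e^{t/\hbar}\big(1,\ x/\hbar,\ (y+\hbar^{-s}f(x))/\hbar,\ z/\hbar\big)
\]
satisfies \eqref{Jeq} and $\partial_QJ=Q_1J$, so the connection is flat and $Q$-invariant. For $s=1$ we get an object of $\Aff$, in general with non-constant $C$. Its points over an ungraded $T$ are the pairs $(t,x)$ with entries in $\frn[[\hbar]]$ and $f(x|_{\hbar=0})=0$. So $\hbar$-affine dg manifolds can be as singular as any hypersurface.
\end{example}

\begin{remark}[Geometric interpretation]
Away from $\hbar=0$, the function $J$ identifies $X$ with the formal neighborhood of $e(0)$ in the complex $(M[\hbar^{-1}],Q_1)$. A pointed complex is all that the category of MV-algebras retains. The extra information in $X$ is the way in which this linear space extends across $\hbar=0$. The resulting dictionary is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
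\begin{tabular}{|l|l|}\hline
\textbf{Algebra}&\textbf{Geometry}\\\hline
Product&Residue of the connection\\\hline
Exponential $e^{S/\hbar}$&Flat coordinate $J$\\\hline
$\BV_\infty$-operator&Affine homological vector field\\\hline
Regular solution of the QME&Zero of this field\\\hline
Push-forward of solutions&Affine map\\\hline
\end{tabular}
\end{center}
\end{remark}

\section{A transfer formula and $\IBL_\infty$-algebras}

In this section $A=S(U)$, so that $U_R\subset A_R$ is the module of primitive elements.

\begin{theorem}\label{transfer}
Let $X=(M,C,e)$ be an $\hbar$-affine manifold. Every formal map $g:U_R\to M$ extends uniquely to an affine map $\varphi:X_{S(U)}\to X$. The Taylor coefficients of $\varphi$ are obtained from those of $g$ by the recursion
\begin{equation}\label{recursion}
\partial_{ab}\varphi=\hbar\,\partial_a\partial_b\varphi+C(\varphi)(\partial_a\varphi,\partial_b\varphi),\qquad\partial_1\varphi=e(\varphi).
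\end{equation}
\end{theorem}

\begin{proof}
If $\varphi$ is an affine extension with linear part $F$, then $J(g(u))=F(e^{u/\hbar})$ by Lemma~\ref{J}. Therefore
\begin{equation}\label{moments}
F(u_1\cdots u_n)=\hbar^n\,\partial_{u_1}\cdots\partial_{u_n}J(g)\big|_{u=0},\qquad n\ge0.
\end{equation}
This determines $F$, and hence $\varphi$.

For existence, define $F$ on $S(U)$ by \eqref{moments}. We first show that it takes values in $M$. For a vector field $w$ along $g$, equation \eqref{Jeq} gives
\[
\hbar\,\partial_u DJ(g;w)=DJ\big(g;\ \hbar\,\partial_uw+C(g)(\partial_ug,w)\big).
\]
Since $J(g)=\hbar\,DJ(g;e(g))$, induction shows that $\hbar^n\partial_{u_1}\cdots\partial_{u_n}J(g)=\hbar\,DJ(g;w)$ with $w$ regular. The value at the origin is $w(0)\in M$. So $F$ extends to an $R$-linear map $A_R\to M$ with $F(1)=e(0)$.

Let $\varphi$ be the meromorphic formal map defined by $J(\varphi(S))=F(e^{S/\hbar})$. It restricts to $g$, and it satisfies \eqref{recursion} by Lemma~\ref{J}. It remains to show that $\varphi_n(a_1,\dots,a_n)\in M$ for all monomials $a_i$. Give a monomial of length $\ell\ge0$ the weight $|\ell-1|$, and use induction on the total weight of the tuple.

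In weight zero all $a_i$ lie in $U$, where $\varphi_n=g_n$. Otherwise we may assume that $a_1=1$, or that $a_1=ab$ with $a$ and $b$ of positive length. Differentiate the corresponding equation in \eqref{recursion} along $a_2,\dots,a_n$ and evaluate at the origin. The left side becomes $\varphi_n(a_1,\dots,a_n)$. The right side is built from $\hbar$, the coefficients of $C$ or $e$, and coefficients of $\varphi$. The latter are evaluated on subtuples of $(a_2,\dots,a_n)$ in the first case, and of $(a,b,a_2,\dots,a_n)$ in the second. All these tuples have smaller weight, so the right side lies in~$M$.
\end{proof}

\begin{remark}
Let $X=X_B$, and write $F=\exp(f)$ in the convolution algebra of maps from $S(U)$ to $B_R$. The formula of \cite[Theorem~44]{mv} reads $g(u)=\hbar f(e^{u/\hbar})$, and \eqref{recursion} extends it to non-primitive arguments. Regularity of $g$ means that $f(S^n(U))$ is divisible by $\hbar^{n-1}$, the condition of Cieliebak and Latschev \cite{cl}. For these targets, the bijection in Theorem~\ref{transfer} is therefore Bandiera's comparison \cite[Proposition~2.13]{bandiera}. It shows that the morphisms of $\ttIBL$ are the $\IBL_\infty$-morphisms of \cite{mv} with $f(1)=0$. What we need below is that the target can be arbitrary.
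\end{remark}

\begin{corollary}
The category $\ttIBL$ is equivalent to the full subcategory of $\Aff$ formed by the objects whose residue is free as a graded commutative algebra.
\end{corollary}

\begin{proof}
Suppose $\ov M=S(U)$. Lift $U\subset\ov M$ to a linear map $g:U_R\to M$. The residue of its affine extension $\varphi$ is an algebra morphism fixing $U$, so $\varphi$ is invertible. Transport $Q$ along $\varphi$ and apply Example~\ref{XA} and Proposition~\ref{full}.
\end{proof}

\section{The arithmetic of symbols}

We shall construct affine maps by successive approximation. As in Fedosov's quantization, coordinates get weight one and $\frm$ gets weight two. A function $f:M\to N$ has \emph{order $\ge w$} if each $f_n$ takes values in $\frm^jN$, where $j\ge0$ is the least integer with $n+2j\ge w$. Its class modulo functions of order $\ge w+1$ is its \emph{symbol}
\[
\sigma(f)\in\bigoplus_{n+2j=w}\Hom_\bfk\big(S^n(\ov M),\ov N\big)\ot\frm^j/\frm^{j+1}.
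\]
This filtration is complete and separated. Orders add under multilinear operations. Differentiation along a constant field lowers the order by at most one, and multiplication by $\hbar$ raises it by at least two. If $\varphi$ and $\psi$ are formal maps and $\psi-\varphi$ has order $\ge w$, then $f(\psi)-f(\varphi)\equiv f_1(\psi-\varphi)$ modulo order $\ge w+1$, for any regular $f$.

For an algebra $A$ and an $A$-module $I$, let $\Der^n(A,I)$ be the graded space of symmetric $n$-linear maps $A^{\times n}\to I$ that are derivations in each argument. Put
\[
\cD^w(A,I):=\bigoplus_{n+2j=w,\ n\ge1}\Der^n(A,I)\ot\frm^j/\frm^{j+1}.
\]
When $A=S(U)$, such multiderivations are freely determined by their restrictions to $U$.

\begin{lemma}\label{symbols}
Let $A=S(U)$, let $\varphi:X_A\to X$ be affine with residue $\pi:A\to\ov M$, and let $w\ge2$. Let $\eta$ be either an affine vector field along $\varphi$, or the difference $\psi-\varphi$ with another affine map $\psi$.
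\begin{itemize}
\item[(i)] If $\eta|_{U_R}$ has order $\ge w$, then $\eta$ has order $\ge w$, and $\sigma(\eta)\in\cD^w(A,\ov M)$.
\item[(ii)] Every homogeneous element of $\cD^w(A,\ov M)$ is the symbol of an affine field along $\varphi$. Every element of degree zero is the symbol of a difference $\psi-\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), the case of a vector field $v$ follows from the other one, applied to the maps $\varphi+\varepsilon v$ and $\varphi$ into $X\ot\bfk[\varepsilon]$. So let $\eta=\psi-\varphi$. The residues of $\psi$ and $\varphi$ agree on $U$, hence everywhere, and $\eta$ has order $\ge2$.

Suppose that $\eta$ has order $\ge w'$ with $2\le w'\le w$, and subtract the equations \eqref{recursion} for $\varphi$ from those for $\psi$. Both $\hbar\,\partial_a\partial_b\eta$ and $C(\psi)-C(\varphi)$ have order $\ge w'$. Taking symbols in order $w'-1$ therefore gives
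\[
\partial_{ab}\,\sigma(\eta)=\pi(a)\cdot\partial_b\,\sigma(\eta)+\partial_a\,\sigma(\eta)\cdot\pi(b).
\]
Thus $\sigma(\eta)\in\cD^{w'}(A,\ov M)$. If $w'<w$, this symbol vanishes on $U$, hence is zero, and $\eta$ has order $\ge w'+1$. Induction on $w'$ proves (i).

For (ii), choose a function $\gamma$ on $U_R$ of order $\ge w$, vanishing at the origin, whose symbol is the restriction of the given element. Extend $\varphi|_{U_R}+\varepsilon\gamma$, respectively $\varphi|_{U_R}+\gamma$, by Theorem~\ref{transfer}. By uniqueness, the first extension is congruent to $\varphi$ modulo $\varepsilon$. Now apply (i).
\end{proof}

A dg algebra $(S(U),d)$ is \emph{cellular} if $U$ has a well-ordered homogeneous basis such that the differential of each basis element lies in the subalgebra generated by the earlier ones. We use two standard facts \cite{hinich}: every dg algebra receives a quasi-isomorphism from a cellular one, and morphisms from a cellular dg algebra lift along surjective quasi-isomorphisms.

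If $A$ is a dg algebra and $I$ is a dg module, then $\cD^w(A,I)$ is a complex with differential $\delta\xi=d\circ\xi-(-1)^{|\xi|}\partial_d\,\xi$.

\begin{lemma}\label{acyclic}
If $A$ is cellular, the functor $\cD^w(A,-)$ preserves quasi-isomorphisms.
\end{lemma}

\begin{proof}
We have $\Der^n(A,I)=\Hom_A(S^n_A\Omega^1_A,I)$, where $\Omega^1_A\cong A\ot U$ is the module of K\"ahler differentials. The monomials of length $n$ in the basis of $U$ form an $A$-basis of $S^n_A\Omega^1_A$. Well-order them lexicographically, comparing the largest factors first. The differential of each is an $A$-linear combination of earlier ones. So this dg module is semifree, and $\Hom_A$ out of it preserves quasi-isomorphisms.
\end{proof}

Finally, we record the Bianchi identities. Let $X\in\Aff$, let $\varphi:X_A\to X$ be affine, and let $P$ be an affine field of degree one on $X_A$. The fields
\begin{equation}\label{errors}
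r:=\partial_PP,\qquad o:=Q(\varphi)-\partial_P\varphi
\end{equation}
measure the failure of $P$ to be a dg structure and of $\varphi$ to be a morphism. They are affine by \eqref{closure}. From \eqref{rules} and $\partial_QQ=0$ we get
\[
\partial_rP=\partial_Pr,\qquad DQ(\varphi;o)+\partial_Po=-\partial_r\varphi.
\]
Suppose that $A=S(U)$ and that $r$ and $o$ have order $\ge w\ge2$. Then $P_1$ reduces modulo $\frm$ to a differential $d$ on $A$, and the residue $\pi$ of $\varphi$ is a morphism of dg algebras. By Lemma~\ref{symbols}, $\sigma(r)\in\cD^w(A,A)$ and $\sigma(o)\in\cD^w(A,\ov M)$. Since $P-d$ has order $\ge2$, the symbols of the two identities are
\begin{equation}\label{bianchi}
\delta\,\sigma(r)=0,\qquad\delta\,\sigma(o)=-\pi\circ\sigma(r).
\end{equation}

\section{The category of $\hbar$-affine dg manifolds}

A morphism $p:X'\to X''$ in $\Aff$ is a \emph{fibration} if its residue is surjective, and a \emph{trivial fibration} if it is also a weak equivalence. For a fibration we can write $M'=K\oplus M''$ so that $p_1$ is the projection. After the change of coordinates $(k,y)\mapsto(k,p(k,y))$, the map $p$ itself is the linear projection. We always use such coordinates.

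\begin{lemma}\label{pullback}
Given a morphism $f:X\to X''$ and a fibration $p:X'\to X''$, the fiber product $X\times_{X''}X'$ exists in $\Aff$. Its residue is the fiber product of the residues.
\end{lemma}

\begin{proof}
The module $M\oplus M'$, with the componentwise structure, is the product $X\times X'$. Let $\alpha,\beta:X\times X'\to X''$ be induced by $f$ and $p$. In the coordinates $(x,k,y-f(x))$, the difference $\beta-\alpha$ is a linear projection with kernel $Z=M\oplus K$. The maps $\alpha$ and $\beta$ agree on $Z$, and so do their derivatives along $Z$. Both are morphisms. Hence $\partial_v\alpha=\partial_v\beta$ on $Z$ when $v$ is $Q$, $e$, or $C(a,b)$ with $a,b\in Z$, and these fields are tangent to $Z$. So the structure restricts to $Z$. A morphism into $X\times X'$ equalizes $\alpha$ and $\beta$ exactly when it takes values in $Z$.
\end{proof}

An $\IBL_\infty$-algebra will be called \emph{cellular} if its residue is a cellular dg algebra.

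\begin{proposition}\label{lifting}
If $A$ is a cellular $\IBL_\infty$-algebra and $p:X'\to X''$ is a trivial fibration, then every morphism $\psi:X_A\to X''$ lifts to $X'$.
\end{proposition}

\begin{proof}
Lift the residue of $\psi$ to a morphism of dg algebras $\pi:A\to\ov{M'}$. Choose a linear map $g:U_R\to K$ lifting the $\ov K$-component of $\pi|_U$, and let $\varphi$ be the affine extension of $(g,\psi|_{U_R})$. Its residue is $\pi$, and $p\varphi=\psi$ by the uniqueness in Theorem~\ref{transfer}. Hence the field $o=Q'(\varphi)-\partial_{Q_A}\varphi$ has order $\ge2$ and takes values in $K$.

Suppose that $o$ has order $\ge w\ge2$. By \eqref{bianchi} with $r=0$, its symbol is a cocycle in $\cD^w(A,\ov K)$. The dg ideal $\ov K$ is acyclic, so $\sigma(o)=-\delta\zeta$ for some $\zeta\in\cD^w(A,\ov K)$ by Lemma~\ref{acyclic}. Add to $g$ a $K$-valued formal map of order $\ge w$ with symbol $\zeta|_U$. By Lemma~\ref{symbols}, $\varphi$ changes by a term of order $\ge w$ with symbol $\zeta$. So $\sigma(o)$ changes by $\delta\zeta$, and the new $o$ has order $\ge w+1$. We still have $p\varphi=\psi$. The limit of this process is the required lift.
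\end{proof}

Let $\Omega_n$ be the dg algebra of polynomial forms on the $n$-simplex, and let $\partial\Omega_n$ be that of its boundary, with $\partial\Omega_0=0$. The restriction $\Omega_n\to\partial\Omega_n$ is surjective, and $\bfk\to\Omega_n$ is a quasi-isomorphism \cite{bg}. Define a simplicial set by
\[
\Map(A,X)_n:=\Aff(X_A,X\ot\Omega_n).
\]

\begin{corollary}\label{invariance}
If $A$ is cellular, then $\Map(A,-)$ takes weak equivalences to weak equivalences.
\end{corollary}

\begin{proof}
Let $X\to X'$ be a trivial fibration whose residue has kernel $\ov K$. On residues, the morphism
\[
X\ot\Omega_n\longrightarrow(X\ot\partial\Omega_n)\times_{X'\ot\partial\Omega_n}(X'\ot\Omega_n)
\]
is surjective, with the acyclic kernel $\ov K\ot\Ker(\Omega_n\to\partial\Omega_n)$. Since $\partial\Omega_n$ is the finite limit of the algebras of forms on the proper faces, morphisms $X_A\to X\ot\partial\Omega_n$ are the same as maps from the boundary of the $n$-simplex to $\Map(A,X)$. Proposition~\ref{lifting} thus says that $\Map(A,X)\to\Map(A,X')$ is a trivial Kan fibration.

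For an arbitrary weak equivalence $f:X\to X'$ we use Brown's factorization. Form $Z:=X\times_{X'}(X'\ot\Omega_1)$ by evaluating at one endpoint. The projection $Z\to X$ is a trivial fibration with a section $i$ given by constant paths. Evaluation at the other endpoint is a fibration $q:Z\to X'$ with $qi=f$, so it is a trivial fibration too. Therefore $i$, $q$ and $f$ all induce weak equivalences.
\end{proof}

\section{The Quantum Master Equation}

We can now show that every $\hbar$-affine dg manifold is the space of solutions of a QME. The underlying dg algebra may be prescribed in advance.

\begin{theorem}\label{realization}
Let $X\in\Aff$, and let $\pi:(S(U),d)\to\ov M$ be any quasi-isomorphism from a cellular dg algebra to the residue of $X$. Then there are an $\IBL_\infty$-structure $\Delta\equiv d\pmod\frm$ on $A=S(U)$ and a weak equivalence $\varphi:X_A\to X$ in $\Aff$ with residue $\pi$. In particular, every object of $\Aff$ receives a weak equivalence from a cellular $\IBL_\infty$-algebra.
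\end{theorem}

\begin{proof}
Consider pairs $(P,\varphi)$, where $P$ is an affine field of degree one on $X_A$ with $P_1\equiv d\pmod\frm$, and $\varphi:X_A\to X$ is an affine map with residue $\pi$. One such pair consists of the linear field $d$, which is affine because $d$ is a derivation, and the affine extension of a linear lift of $\pi|_U$. For any pair, the fields $r$ and $o$ of \eqref{errors} have order $\ge2$, because $d^2=0$ and $\pi$ is a chain map.

Suppose that they have order $\ge w\ge2$. By Lemma~\ref{acyclic}, $\pi:\cD^w(A,A)\to\cD^w(A,\ov M)$ is a quasi-isomorphism. By \eqref{bianchi}, the pair $(\sigma(r),\sigma(o))$ is a cocycle in its cone. Hence there are $\xi\in\cD^w(A,A)$ of degree one and $\zeta\in\cD^w(A,\ov M)$ of degree zero with
\[
\delta\xi=-\sigma(r),\qquad\delta\zeta-\pi\circ\xi=-\sigma(o).
\]
Lemma~\ref{symbols} provides an affine field $v$ on $X_A$ with symbol $\xi$, and an affine map $\psi$ with $\sigma(\psi-\varphi)=\zeta$. Replace $(P,\varphi)$ by $(P+v,\psi)$. Then $r$ changes by
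\[
\partial_vP+\partial_Pv+\partial_vv.
\]
The last term has order $\ge2w-1\ge w+1$, so the change has symbol $\delta\xi$. The field $o$ changes by
\[
Q(\psi)-Q(\varphi)-\partial_P(\psi-\varphi)-\partial_v\psi,
\]
which has symbol $\delta\zeta-\pi\circ\xi$. So the new $r$ and $o$ have order $\ge w+1$.

The corrections made at this step have order $\ge w$, and the process converges. Equations \eqref{affine} pass to the limit, so we obtain a pair with $r=0$ and $o=0$. By Example~\ref{XA}, $\Delta:=P_1$ is an $\IBL_\infty$-structure with $Q_A=P$, and $\varphi$ is a morphism.
\end{proof}

For a full subcategory $\mathcal C\subset\Aff$, let $\mathcal C[W^{-1}]$ be the $\infty$-category obtained by inverting the weak equivalences. For $\IBL_\infty$-algebras, these are the morphisms inducing quasi-isomorphisms of the whole complexes $S(U)$ modulo $\frm$; they are not defined through the generators as in \cite{cfl}.

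\begin{theorem}\label{main}
The inclusions \eqref{inclusions} induce equivalences of $\infty$-categories
\[
\ttIBL[W^{-1}]\ \simeq\ \ttBV[W^{-1}]\ \simeq\ \Aff[W^{-1}].
\]
In each of them, the space of maps from a cellular $\IBL_\infty$-algebra $A$ to an object $X$ is $\Map(A,X)$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be one of the three categories. It is closed under $-\ot\Omega_n$, because $X_B\ot\Omega_n=X_{B\ot\Omega_n}$ and $\Omega_n$ is free as a graded algebra. Call a functor $G$ from $\mathcal C$ to spaces \emph{local} if it inverts weak equivalences. For any $G$ put
\[
(\sfL G)(X):=\hocolim_{[n]}G(X\ot\Omega_n),
\]
and let $\eta_G:G\to\sfL G$ be the natural map. It is an equivalence when $G$ is local.

Let $A$ be cellular and $h:=\mathcal C(X_A,-)$. Then $\sfL h=\Map(A,-)$ is local by Corollary~\ref{invariance}, so $\eta_{\sfL h}$ is an equivalence. Interchanging the factors of $\Omega_n\ot\Omega_m$ turns $\eta_{\sfL h}$ into $\sfL\eta_h$, which is therefore an equivalence as well. For local $G$, consider the maps between spaces of natural transformations
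\begin{align*}
\alpha&:\Nat(\sfL h,G)\to\Nat(h,G),&\alpha(u)&:=u\circ\eta_h,\\
\beta&:\Nat(h,G)\to\Nat(\sfL h,G),&\beta(t)&:=\eta_G^{-1}\circ\sfL t.
\end{align*}
By naturality of $\eta$, the composite $\alpha\beta$ is homotopic to the identity, and $\beta\alpha$ is precomposition with the equivalence $\eta_{\sfL h}^{-1}\circ\sfL\eta_h$. Thus $\alpha$ is an equivalence, and $h\to\sfL h$ is the universal map from $h$ to a local functor. By the Yoneda lemma, the map from $h$ to the functor corepresented by $X_A$ on $\mathcal C[W^{-1}]$ has the same universal property. This identifies the mapping spaces with $\Map(A,-)$, compatibly with the inclusions \eqref{inclusions}.

By Theorem~\ref{realization}, every object of each of the three categories is weakly equivalent, within that category, to a cellular $\IBL_\infty$-algebra. Hence the induced functors are fully faithful and essentially surjective.
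\end{proof}

\begin{corollary}\label{recognition}
{\rm(i)} A dg manifold over $R$ is weakly equivalent to the dg manifold of solutions of the QME in some $\BV_\infty$-algebra if and only if it is weakly equivalent to one that underlies an object of $\Aff$. The algebra can then be chosen to be an $\IBL_\infty$-algebra.

{\rm(ii)} For $\BV_\infty$-algebras $B$ and $B'$, the objects $X_B$ and $X_{B'}$ are weakly equivalent in $\Aff$ if and only if there are an $\IBL_\infty$-algebra $A$ and weak equivalences of $\BV_\infty$-algebras $B\leftarrow A\to B'$.
\end{corollary}

\begin{proof}
Part (i) follows from Example~\ref{XA} and Theorem~\ref{realization}. For the nontrivial direction of (ii), choose a weak equivalence $X_A\to X_B$ with $A$ cellular. By Theorem~\ref{main}, the resulting equivalence from $X_A$ to $X_{B'}$ is represented by a vertex of $\Map(A,X_{B'})$. This is a morphism inducing an isomorphism on the cohomology of residues.
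\end{proof}

\begin{remark}[Geometric interpretation]
Let $F$ be the linear part of the map $\varphi$ in Theorem~\ref{realization}. Then
\[
J\big(\varphi(S)\big)=F\big(e^{S/\hbar}\big),\qquad F\Delta=Q_1F,
\]
so the flat coordinate of $X$ is a formal oscillatory integral, with $F$ in the role of integration. By the Goldman--Millson theorem \cite{dr}, a morphism of nilpotent filtered $\mathrm L_\infty$-algebras that is a quasi-isomorphism on each term of the filtration induces a homotopy equivalence of Maurer--Cartan spaces. Filtering by the powers of $\frn$, we see that $\varphi$ identifies gauge classes of solutions of \eqref{QME} over any $T$ with gauge classes of $T$-points of $X$.

The connection cannot be forgotten in Corollary~\ref{recognition}(ii). For $\Delta=0$, the bare dg manifold $X_B$ depends only on the graded vector space $B$.
\end{remark}

We close by showing that the criterion in Corollary~\ref{recognition}(i) can be weakened in neither of the two obvious ways. Let $R=\bfk[[\hbar]]$.

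\begin{example}[A double pole is not enough]\label{double}
Take $s=2$ and $f=x^2$ in Example~\ref{hypersurface}. The connection is flat, torsion-free and $Q$-invariant, it has a unit, and its pole has order two. Here $H^1(M,Q_1)=R/\hbar^2$ is generated by $\partial_z$, and $Q_2(\partial_x,\partial_x)=2\partial_z$. So $\hbar$ does not annihilate the bracket on cohomology. In a $\BV_\infty$-algebra it does, since $\hbar\,Q_2(a,b)=\Delta(ab)$ for cocycles $a$ and $b$. This dg manifold is therefore not weakly equivalent to any $X_A$.
\end{example}

\begin{example}[Flatness is needed]\label{nonflat}
Let $\Lambda:=\bfk[\alpha_1,\alpha_2,\gamma_1,\gamma_2]$, in degree zero. Regard $\alpha$ as a row and $\gamma$ as a column, and put $\rho:=\alpha\gamma\in\Lambda$. Let $(N,\kappa)$ be the following variant of the Maxwell complex, placed in degrees $2$ to $5$:
\[
\Lambda\xrightarrow{\ \gamma\ }\Lambda^2\xrightarrow{\ \rho-\gamma\alpha\ }\Lambda^2\xrightarrow{\ \alpha\ }\Lambda.
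\]
Let $\iota$ be the map of degree $-1$ whose components on $N^3,N^4,N^5$ are $\alpha,\id,\gamma$. Then $\kappa\iota+\iota\kappa=\rho$.

Put $H:=\bfk1\oplus\Lambda\theta\oplus N$, where $|\theta|=-1$, and extend $\kappa$ by zero. Give $H$ the graded commutative, non-associative product with unit $1$ for which $\lambda\theta\cdot n=\lambda\,\iota(n)$ and $\Lambda\theta\cdot\Lambda\theta=N\cdot N=0$. Define
\begin{equation}\label{bracket}
\{u,v\}:=\kappa(uv)-\kappa(u)v-(-1)^{|u|}u\,\kappa(v).
\end{equation}
Up to symmetry, the only nonzero brackets are $\{\lambda\theta,n\}=\lambda\rho\,n$. The Jacobi identity holds because these multiplication operators commute, and $\kappa$ is compatible with the bracket by \eqref{bracket}. Each $\{u,-\}$ is a derivation of the product. Indeed, the only cases to check are $\{\lambda\theta,\mu\theta\cdot n\}=\mu\theta\cdot\{\lambda\theta,n\}$ and the expansion of $\{n,\lambda\theta\cdot\mu\theta\}=0$, whose two terms $\pm\lambda\mu\rho\,\iota(n)$ cancel.

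It follows that $Q(S):=\hbar\,\kappa(S)+\frac12\{S,S\}$ makes $H[[\hbar]]$ a dg manifold $X$. With $C(a,b):=ab$ and $e:=1$, condition \eqref{unit} holds, and $\id+\varepsilon Q$ satisfies \eqref{affine}. So $X$ has all the properties of an object of $\Aff$ except flatness.

Suppose that $X$ is weakly equivalent to some $X_A$ as a dg manifold. Weak equivalences preserve the cohomology modulo $\hbar$, with its Bockstein operator and its bracket. For $X_A$ this cohomology is the BV-algebra $H(A,\Delta_1)$ with the operator $\Delta_2$. So $H$ has an associative graded commutative product $*$ for which $\kappa$ has order at most two and \eqref{bracket} holds with the same bracket.

Let $\iota':=\theta*(-)$. It preserves $N$ for degree reasons, and $\iota'^2=0$ because $\theta$ is odd. By \eqref{bracket}, $\kappa\iota'+\iota'\kappa=\rho$ on $N$. Each $\{\lambda\theta,-\}$ is a derivation of $*$ that kills $\theta$, so $\iota'$ commutes with $\lambda\rho$ on $N$. As $N$ is torsion-free, $\iota'$ is $\Lambda$-linear. Its components $\alpha':N^3\to N^2$ and $E:N^4\to N^3$ thus satisfy
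\[
\alpha'\gamma=\rho,\qquad\gamma\alpha'+E(\rho-\gamma\alpha)=\rho,\qquad\alpha'E=0.
\]
Consider the terms of bidegree $(1,1)$ in $(\alpha,\gamma)$. The first equation shows that the part of $\alpha'$ of bidegree $(1,0)$ is $\alpha$. The second then gives $(E(0)-\id)(\rho-\gamma\alpha)=0$. The rows of $\rho-\gamma\alpha$ are linearly independent over $\bfk$, so $E(0)=\id$ and $\det E\ne0$. The third equation now forces $\alpha'=0$, which contradicts the first. Hence $X$ does not come from any $\BV_\infty$-algebra.
\end{example}

\begin{thebibliography}{99}

\bibitem{bandiera} R.~Bandiera, \emph{Cumulants, Koszul brackets and homological perturbation theory for commutative $BV_\infty$ and $IBL_\infty$ algebras}, arXiv:2012.14812.

\bibitem{barannikov} S.~Barannikov, \emph{Quantum periods, I. Semi-infinite variations of Hodge structures}, Internat. Math. Res. Notices (2001), no.~23, 1243--1264.

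\bibitem{bg} A.~K. Bousfield and V.~K.~A.~M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 8 (1976), no.~179.

\bibitem{bl} C.~Braun and A.~Lazarev, \emph{Homotopy BV algebras in Poisson geometry}, arXiv:1304.6373.

\bibitem{cfl} K.~Cieliebak, K.~Fukaya and J.~Latschev, \emph{Homological algebra related to surfaces with boundary}, arXiv:1508.02741.

\bibitem{cl} K.~Cieliebak and J.~Latschev, \emph{The role of string topology in symplectic field theory}, CRM Proc. Lecture Notes 49, Amer. Math. Soc., 2009, 113--146.

\bibitem{cg} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007), 15--53.

\bibitem{dr} V.~A. Dolgushev and C.~L. Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra 430 (2015), 260--302.

\bibitem{dsv} V.~Dotsenko, S.~Shadrin and B.~Vallette, \emph{Givental group action on topological field theories and homotopy Batalin--Vilkovisky algebras}, arXiv:1112.1432.

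\bibitem{dsv2} V.~Dotsenko, S.~Shadrin and B.~Vallette, \emph{Givental action and trivialisation of circle action}, arXiv:1304.3343.

\bibitem{dv} G.~C. Drummond-Cole and B.~Vallette, \emph{The minimal model for the Batalin--Vilkovisky operad}, arXiv:1105.2008.

\bibitem{givental} A.~Givental, \emph{Explicit reconstruction in quantum cohomology and K-theory}, arXiv:1506.06431.

\bibitem{hinich} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997), 3291--3323.

\bibitem{kms} A.~Khoroshkin, N.~Markarian and S.~Shadrin, \emph{Hypercommutative operad as a homotopy quotient of BV}, arXiv:1206.3749.

\bibitem{kravchenko} O.~Kravchenko, \emph{Deformations of Batalin--Vilkovisky algebras}, Banach Center Publ. 51 (2000), 131--139.

\bibitem{mv} M.~Markl and A.~A. Voronov, \emph{The MV formalism for ${\rm IBL}_\infty$- and ${\rm BV}_\infty$-algebras}, arXiv:1511.01591, version of February 2017.

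\bibitem{merkulov} S.~A. Merkulov, \emph{Operads, deformation theory and $F$-manifolds}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 213--251.

\bibitem{park} J.-S. Park, \emph{Homotopical computations in quantum fields theory}, arXiv:1810.09100.

\bibitem{voronov} A.~A. Voronov, \emph{Quantizing deformation theory II}, arXiv:1806.11197.

\bibitem{wen} H.~Wen, \emph{Commutative $BV_\infty$ algebras, their morphisms and $\frac\infty2$-variation of Hodge structures}, arXiv:2603.02953.

\end{thebibliography}

\end{document}
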